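\documentclass[10pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\cl}{\phi}
\newcommand{\imp}{\rightarrow}
\newcommand{\idl}{{\downarrow}}
\newcommand{\ftr}{{\uparrow}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\coNP}{\mathbf{coNP}}

\title{Computing the $D$-base in polynomial space\\ and deciding the validity of the $E$-base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $D$-base of a finite closure system can be listed with polynomial delay from any implicational base (IB), but the known algorithm stores everything it has found.
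The smaller $E$-base raises another difficulty: it may fail to describe the closure system.

We show that polynomial delay and polynomial space can be achieved together for every join-semidistributive closure system, hence for all convex geometries and all lower bounded closure systems.
For an arbitrary closure system, we obtain polynomial space and delay $4^k$ times a polynomial, given $k$ elements meeting all $D$-cycles.
The same bound holds for the minimal keys of functional dependencies, given $k$ attributes meeting all cycles of dependencies.
Whether the factor $4^k$ can be removed remains open.

For the $E$-base we answer the questions of Adaricheva, Nourine and Vilmin without any restriction on the closure system.
We characterize validity, and we show that it is decidable in polynomial time from an IB but $\coNP$-complete from meet-irreducible elements.
The $E$-base can be listed with polynomial delay from an IB, but not in output-polynomial time from meet-irreducible elements unless $\mathbf{P}=\NP$.
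\end{abstract}

\section{Introduction}

A \emph{closure system} is a family of subsets of a finite set $X$ that contains $X$ and is stable under intersection.
Such families describe finite lattices, pure Horn functions and functional dependencies.
They are usually too large to be written down, and one works instead with their \emph{meet-irreducible elements} or with an \emph{implicational base} (IB), that is, a list of rules $A \imp c$.

Two families of implications come from the theory of free lattices \cite{FJN95, ANR13}.
\begin{enumerate}[(1)]
\item The \emph{$D$-base} keeps the valid implications $A \imp c$ whose premise cannot be weakened by deleting an element or by replacing it with smaller ones.
It always describes the closure system.
\item The \emph{$E$-base} keeps, among these, only the implications whose premise has a minimal closure.
It is called \emph{valid} when it still describes the closure system.
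\end{enumerate}
Binary implications are included in both.

Adaricheva, Nourine and Vilmin \cite{ANV24} list the $D$-base with polynomial delay from an IB, and in output-quasi-polynomial time from meet-irreducible elements.
The first algorithm needs exponential memory to recognize the solutions it has already met.
They ask whether this can be avoided, and they relate the question to the same one for minimal keys, which have been listed in this way since the work of Lucchesi and Osborn \cite{LO78}.

\begin{ques}\label{q:space}
Can the $D$-base be listed from an IB with polynomial delay and polynomial space?
\end{ques}

Their paper ends with two problems on the $E$-base.

\begin{ques}\label{q:valid}
For which closure systems is the $E$-base valid?
\end{ques}

\begin{ques}\label{q:compute}
How hard is it to compute the $E$-base and the $E$-relation from each representation?
\end{ques}

\paragraph{Contributions.}
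Closure systems are assumed to be standard (see Section~\ref{sec:prelim}), and $\poly$ stands for a polynomial in the size of the input.
We do not settle Question~\ref{q:space} in general.
We answer it positively for join-semidistributive closure systems.
This class contains the acyclic and the lower bounded closure systems, where even the $D$-relation is $\NP$-hard to find \cite{ANV24}, as well as all convex geometries.

\begin{thm}\label{thm:jsd}
The $D$-base of a join-semidistributive closure system can be listed from an arbitrary IB with polynomial delay and polynomial space.
\end{thm}

For the other closure systems, the same algorithm pays only for the elements needed to break all cycles.

\begin{thm}\label{thm:fpt}
Given an IB and a set of $k$ elements meeting every $D$-cycle, the $D$-base can be listed with delay $4^k \cdot \poly$ and polynomial space.
The same bounds hold for listing the minimal keys of any set of implications, given $k$ elements meeting every cycle of its implication graph.
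\end{thm}

We then turn to Question~\ref{q:valid}.
Call a closed set \emph{critical for $c$} if it is minimal among the closures of the $D$-generators of $c$.

\begin{thm}\label{thm:char}
The $E$-base is valid if and only if the following holds: every quasi-closed ideal $Q$ that contains all the elements for which the closure of $Q$ is critical is closed.
\end{thm}

This condition ranges over exponentially many sets, and the $E$-base may itself have exponential size.
Nevertheless, an IB gives enough information to decide it efficiently.

\begin{thm}\label{thm:valid}
Validity of the $E$-base can be decided in polynomial time from an IB.
From meet-irreducible elements, it is $\coNP$-complete.
\end{thm}

The last theorem answers Question~\ref{q:compute}.
Its second item separates the $E$-base from the $D$-base.

\begin{thm}\label{thm:compute}
\leavevmode
\begin{enumerate}[(1)]
\item From an IB, the $E$-base can be listed with polynomial delay.
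It can be computed in polynomial time if the closure system is join-semidistributive.
\item From meet-irreducible elements, the $E$-base cannot be listed in output-polynomial time unless $\mathbf{P} = \NP$.
\item Deciding whether a given pair is in the $E$-relation is $\NP$-complete for both representations.
\end{enumerate}
\end{thm}

\paragraph{Related work.}
The step that replaces an element of a key by a premise deriving it is due to Lucchesi and Osborn \cite{LO78}.
It yields polynomial delay with exponential space \cite{BBCKM22}.
Ennaoui and Nourine \cite{EN25} adapt it to ideals and reduce the space to the number of $D$-minimal keys, and the algorithm of \cite{ANV24} builds on theirs.
The proximity search of Conte and Uno \cite{CU19} follows the same pattern for maximal subgraphs.
We keep this step, but we select a forest among the transitions so that the reverse search of Avis and Fukuda \cite{AF96} applies.
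Our use of auxiliary instances, in which some elements are given for free, is in the spirit of Lawler, Lenstra and Rinnooy Kan \cite{LLR80}.
For $k>0$ we also rely on the geometric amortization of Capelli and Strozecki \cite{CS23}.

The $E$-base of a lower bounded closure system is valid \cite{ANR13}.
The closest work on Question~\ref{q:valid} is by Adaricheva and Vilmin \cite{AV25}.
They prove validity for semidistributive lattices, characterize it for modular and geometric lattices, and show that forbidden sublattices cannot characterize it.
They also relate the $E$-base to prime elements and to quasi-closed sets.
Theorem~\ref{thm:char} is a short step from this point of view, and we use it mainly for the membership part of Theorem~\ref{thm:valid}.
The polynomial-time test rests instead on computing closures under the $E$-base without listing it.

When the input consists of meet-irreducible elements, listing the $D$-base is equivalent to dualization in distributive lattices \cite{ANV24}, which is quasi-polynomial \cite{Elb22}.
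Under the Exponential Time Hypothesis it is not output-polynomial, since hypergraph dualization is not \cite{KKW26}.
Babin \cite{Bab26} recently proved that it is $\coNP$-complete to compare an IB with a list of meet-irreducible elements.
His result concerns complete representations, which the $E$-base need not be.
Our second reduction is closer to the hardness of dualization in general lattices \cite{BK17}, with the added requirement that all other elements have few generators.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes the notation and puts IBs in a normal form.
Section~\ref{sec:space} proves Theorems~\ref{thm:jsd} and~\ref{thm:fpt}.
Sections~\ref{sec:E-IB} and~\ref{sec:E-Mi} study the $E$-base from an IB and from meet-irreducible elements.
Section~\ref{sec:conclusion} states what is left open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite set with $n$ elements, listed in a fixed order.
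In examples we write $abc$ for $\{a,b,c\}$.

\paragraph{Closure systems, ideals.}
The members of a closure system on $X$ are its \emph{closed sets}.
The least closed set containing $Y$ is $\cl(Y)$, and $Y$ \emph{spans} it.
A \emph{minimal key} is an inclusion-wise minimal set spanning $X$.
A \emph{predecessor} of a closed set $C$ is a maximal closed set properly contained in $C$.
The system is \emph{standard} if $\cl(a)\setminus\{a\}$ is closed for all $a$.
In that case, setting $a \leq b$ when $a \in \cl(b)$ defines a partial order.
We write $\idl Y$ for the set of elements below some member of $Y$, and $\ftr a$ for the set of elements above $a$.
An \emph{ideal} is a set $Y$ with $\idl Y = Y$.
Every closed set is an ideal.

A set $Q$ is \emph{quasi-closed} if $Q \cap P$ is closed for every predecessor $P$ of $\cl(Q)$.
This is equivalent to the usual requirement that $Y \subseteq Q$ and $\cl(Y) \neq \cl(Q)$ imply $\cl(Y) \subseteq Q$.

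A closure system is \emph{join-semidistributive} if its lattice satisfies $x \vee y = x \vee z \Rightarrow x \vee y = x \vee (y \wedge z)$.
By a theorem of J\'onsson and Kiefer \cite{JK62, FJN95}, this holds if and only if each closed set is spanned by exactly one inclusion-wise minimal ideal.

\paragraph{Representations.}
A set $Y$ is closed for an implication $A \imp c$ if $A \subseteq Y$ implies $c \in Y$.
An IB $\Sigma$ of a closure system is a set of implications having exactly the closed sets of the system as common closed sets.
Its \emph{implication graph} has an arc from the conclusion of each implication to each element of its premise.
The \emph{meet-irreducible elements} are the sets that are, for some $x \in X$, maximal among the sets $Y$ with $x \notin \cl(Y)$.
Both representations allow us to evaluate $\cl$ in polynomial time.
We put $\Sigma^b = \{b \imp a : a < b\}$.

\paragraph{Covers, $D$-base, $E$-base.}
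A \emph{cover} of $c$ is an ideal $I$ with $c \in \cl(I) \setminus I$.
An ideal lying between two covers of $c$ is again a cover of $c$.
A \emph{$D$-generator} of $c$ is the set of maximal elements of an inclusion-wise minimal cover of $c$.
This agrees with the definition in \cite{ANV24}.
A closed set is \emph{critical for $c$} if it is minimal among the closures of the covers of $c$, or equivalently of its $D$-generators.
An \emph{$E$-generator} of $c$ is a $D$-generator of $c$ whose closure is critical for $c$.

The \emph{$D$-base} consists of $\Sigma^b$ and of all implications $A \imp c$ where $A$ is a $D$-generator of $c$.
We write $c \mathrel{D} a$ if $a$ lies in a $D$-generator of $c$, and a \emph{$D$-cycle} is a directed cycle of this relation.
The \emph{$E$-base} $\Sigma_E$ and the \emph{$E$-relation} are defined in the same way from $E$-generators.
The $E$-base is \emph{valid} if it is an IB of the closure system.

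Fix $c$.
For $H \subseteq X$, an \emph{$H$-cover} is a cover of $c$ that contains $H$.
Given an $H$-cover $J$, repeatedly delete the first maximal element whose deletion leaves an $H$-cover, and call the result $\Min_H(J)$.
This takes polynomial time.
The result is a minimal $H$-cover, because an ideal that properly contains another one has a maximal element outside of it.

\paragraph{A normal form.}
We say that $B \imp y$ \emph{applies} to an ideal $J$ if $B \subseteq J$, $y \notin J$, and $J \cup \{y\}$ is an ideal.
The next lemma refines an IB to a part of the $D$-base, as in \cite{ANR13}, so that closures can be built one element at a time.

\begin{lem}\label{lem:normal}
From an IB $\Sigma$ one can compute in polynomial time a list $\Gamma$ of at most $n|\Sigma|$ implications such that:
\begin{enumerate}[(1)]
\item for each $B \imp y \in \Gamma$, the set $B$ is a $D$-generator of $y$;
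\item if an ideal is not closed, some implication of $\Gamma$ applies to it.
\end{enumerate}
\end{lem}

\begin{proof}
Consider each $A \imp d \in \Sigma$ and each $y \leq d$ with $y \notin \idl A$.
Then $\idl A$ is a cover of $y$.
Reduce it to a minimal cover of $y$, let $B$ be the set of maximal elements of this cover, and put $B \imp y$ in $\Gamma$.
This gives (1).

Let $J$ be an ideal that is not closed.
Some $A \imp d \in \Sigma$ has $A \subseteq J$ and $d \notin J$.
Let $y$ be minimal in $\idl d \setminus J$.
Then $J \cup \{y\}$ is an ideal and $y \notin \idl A$.
The implication built for $A \imp d$ and $y$ has its premise in $\idl A \subseteq J$, so it applies to $J$.
\end{proof}

Whenever an IB is given, $\Gamma$ denotes this list, with repetitions removed.

\section{Finding the $D$-base in polynomial space}\label{sec:space}

Our plan is to derive new elements from a minimal cover until a second minimal cover appears, and to make the latter the parent of the former.
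The parent then lies in the closure of its child.
The danger is that the two closures coincide, in which case the parent relation may have cycles.
We first describe when this cannot happen.

For $S \subseteq X$ and an ideal $I$, let $\psi_S(I)$ be the least ideal containing $I$ to which no implication of $\Gamma$ with conclusion outside $S$ applies.
It is the closure of $I$ under the implications $B \cup (\idl y \setminus \{y\}) \imp y$, for $B \imp y \in \Gamma$ and $y \notin S$.
Hence $\psi_S$ is a closure operator on ideals, and $\psi_\emptyset(I) = \cl(I)$ by Lemma~\ref{lem:normal}.
We call $S$ \emph{separating} if, for all ideals $I$ and $J$,
\[
\psi_S(I) = \psi_S(J) \quad \text{implies} \quad \cl(I \cap J) = \cl(I).
\]

\begin{lem}\label{lem:separating}
If the closure system is join-semidistributive, then $\emptyset$ is separating.
In any closure system, a set meeting every cycle of the implication graph of $\Gamma$ is separating.
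\end{lem}

\begin{proof}
In the first case, two ideals with the same closure both contain the unique minimal ideal spanning it.

For the second statement, let $F = \psi_S(I) = \psi_S(J)$ and $W = F \setminus \cl(I \cap J)$.
Each $y \in W$ is missing from $I$ or from $J$.
So it was added while computing $F$, which means that $y \notin S$ and that $\Gamma$ contains some $B \imp y$ with $B \subseteq F$.
As $y \notin \cl(I \cap J)$, the premise $B$ meets $W$.
Thus every vertex of $W$ has an out-neighbor in $W$, and $W$ avoids $S$.
This forces $W = \emptyset$, whence $I \subseteq F \subseteq \cl(I \cap J)$.
\end{proof}

We now fix an element $c$ and a separating set $S$ of size $k$.
All covers are covers of $c$.
A \emph{state} is a pair $(H, I)$ where $H \subseteq S$ and $I$ is a minimal $H$-cover.
The set $H$ records the elements of $S$ that have been derived and will be kept from then on.
The minimal covers we wish to list are the states with $H = \emptyset$.

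The following procedure finds the \emph{parent} of a state $(H,I)$, or declares it a \emph{root}.
It starts with $J = I$ and repeats the next four steps.
\begin{enumerate}[(1)]
\item Let $B \imp y$ be the first implication of $\Gamma$ that applies to $J$.
If $y = c$, declare $(H,I)$ a root and stop.
\item If $y \in S$, return $(H \cup \{y\},\, \Min_{H \cup \{y\}}(J \cup \{y\}))$.
\item If $(J \cup \{y\}) \setminus \ftr a$ is an $H$-cover for some $a \in I$, take the first such $a$ and return $(H,\, \Min_H((J \cup \{y\}) \setminus \ftr a))$.
\item Replace $J$ by $J \cup \{y\}$.
\end{enumerate}
The implication in use when the procedure stops is the \emph{rule} of the state.

\begin{lem}\label{lem:invariant}
The procedure stops in polynomial time.
At the start of each round, $J$ is an $H$-cover, $I \subseteq J \subseteq \psi_S(I)$, and $I$ is the only minimal $H$-cover contained in $J$.
\end{lem}

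\begin{proof}
The claims hold for $J = I$.
Assume they hold at the start of a round.
A cover is not closed, so step (1) finds an implication.
If $y \neq c$, the ideal $J \cup \{y\}$ does not contain $c$ and is therefore an $H$-cover.
Suppose step (4) is reached.
Then $y \notin S$, so $J \cup \{y\} \subseteq \psi_S(I)$.
A minimal $H$-cover $K \neq I$ inside $J \cup \{y\}$ would miss some $a \in I$, hence all of $\ftr a$.
Then $(J \cup \{y\}) \setminus \ftr a$ would be an $H$-cover, and step (3) would have returned.
So the claims hold at the next round.
Since $J$ grows, there are at most $n$ rounds.
\end{proof}

The uniqueness in Lemma~\ref{lem:invariant} is what allows us to undo the procedure.

\begin{lem}\label{lem:undo}
Let $(H,I)$ be a state with rule $B \imp y$.
\begin{enumerate}[(1)]
\item If $(H,I)$ is a root, then $I = \Min_H(\idl (H \cup B))$.
\item If its parent is $(H',K)$, then $H = H' \setminus \{y\}$ and $I = \Min_H((K \setminus \{y\}) \cup \idl B)$.
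\end{enumerate}
\end{lem}

\begin{proof}
Let $J$ be the ideal of the last round.
By Lemma~\ref{lem:invariant}, $\Min_H(L) = I$ for every $H$-cover $L \subseteq J$.
In case (1) we have $y = c$, so $\idl(H \cup B)$ is such an $H$-cover.

In case (2), $y \notin H$ because $H \subseteq J$, and this gives $H = H' \setminus \{y\}$.
Moreover $H \subseteq K \subseteq J \cup \{y\}$, and $y$ is maximal in $J \cup \{y\}$.
Hence $L = (K \setminus \{y\}) \cup \idl B$ is an ideal with $H \subseteq L \subseteq J$.
Its closure contains $y$, hence $K$, hence $c$.
So $L$ is an $H$-cover.
\end{proof}

\begin{lem}\label{lem:depth}
Starting from any state, a root is reached after at most $(k+1)(n+1)$ parent steps.
\end{lem}

\begin{proof}
Step (2) enlarges $H$, which can happen at most $k$ times.
Suppose step (3) returns $(H,K)$ from $(H,I)$.
Then $K \neq I$ and $K \subseteq J \cup \{y\} \subseteq \psi_S(I)$, so $\psi_S(K) \subseteq \psi_S(I)$.
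If equality held, the ideal $I \cap K$ would span $\cl(I)$ because $S$ is separating.
It would then be an $H$-cover, contradicting the minimality of $I$ and $K$.
Hence $\psi_S$ decreases strictly, which can happen at most $n$ times in a row.
\end{proof}

\begin{exam}\label{ex:cycle}
Let $X = \{a,b,q,c\}$ and let $\Gamma$ be the list $aq \imp b$, $bq \imp a$, $aq \imp c$.
The minimal covers of $c$ are $aq$ and $bq$.
Both span $X$, so $\emptyset$ is not separating.
If the procedure is run with $S = \emptyset$ anyway, each of them becomes the parent of the other.
With $S = \{a\}$ there are three states.
The parent of $(\emptyset, aq)$ is $(\emptyset, bq)$, whose parent is the root $(\{a\}, aq)$.
\end{exam}

The states thus form a forest of polynomial depth.
When $k > 0$, a traversal may go through many states without finding a new cover.
We spread the outputs evenly with the following result, whose short proof we recall because our bound $p$ is not a polynomial.

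\begin{lem}[Capelli and Strozecki \cite{CS23}]\label{lem:amortize}
Suppose an algorithm lists $N \leq 2^n$ solutions without repetition in polynomial space.
Suppose also that for each $i \leq N$ it outputs the $i$-th solution within $ip$ steps, where $p \leq 2^{\poly}$ is known.
Then the solutions can be listed with delay $p \cdot \poly$ and polynomial space.
\end{lem}

\begin{proof}
Run copies $0, \dots, n$ of the algorithm, and stop copy $j$ after $2^j p$ steps.
Copy $0$ is responsible for the solutions it finds.
For $j \geq 1$, copy $j$ is responsible for those it finds after step $2^{j-1}p$.
A round lets the copies $n, n-1, \dots, 0$ advance in turn by $2p$ steps each.
It ends as soon as a copy finds a solution for which it is responsible, and that solution is printed.
We halt after a round that prints nothing.
The delay and the space are as claimed, and no solution is printed twice.

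We show by induction on $j$ that all solutions found by the original algorithm within $2^j p$ steps are printed.
For $j = 0$ this follows from the last round.
Assume it holds for $j - 1$.
Then the copies below $j$ print at least $\min(N, 2^{j-1})$ solutions.
If they print all $N$ solutions, we are done.
Otherwise there are at least $2^{j-1}$ rounds in which copy $j$ is given its full $2p$ steps, so it runs to its end.
The case $j = n$ proves the lemma.
\end{proof}

\begin{thm}\label{thm:general}
Given $\Gamma$, a separating set $S$ of size $k$ and an element $c$, the minimal covers of $c$ can be listed with delay $4^k \cdot \poly$ and polynomial space.
\end{thm}

\begin{proof}
We traverse the forest depth-first.
To find the roots, we scan the pairs formed by a set $H \subseteq S$ and an implication $B \imp c \in \Gamma$.
For each of them we build the candidate of Lemma~\ref{lem:undo}(1), if it is defined, and we accept it if it is a root with this very rule.
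To find the children of $(H',K)$, we scan $\Gamma$ and build the candidate of Lemma~\ref{lem:undo}(2), if it is defined.
We accept it if its parent is $(H',K)$ and its rule is the implication being scanned.

By Lemmas~\ref{lem:undo} and~\ref{lem:depth}, every state is visited exactly once and the stack has polynomial size.
Each state costs polynomial time, and scanning for roots costs $2^k \cdot \poly$ in total.
For $k = 0$ the states are the minimal covers.
As the depth is polynomial, printing them when they are visited gives polynomial delay.

For general $k$, give the state $(H,I)$ the \emph{label} $T = \Min_\emptyset(I)$.
The ideal $T \cup \idl H$ is an $H$-cover contained in $I$, so it equals $I$.
A state is therefore determined by $H$ and its label.
Each minimal cover $T$ is the label of $(\emptyset,T)$, and of at most $2^k$ states overall.

We print $T$ when we visit the first state labelled $T$.
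This can be recognized without remembering the past.
The \emph{address} of a state is the pair that produces its root, followed by the rules on the path from the root to the state.
It is computed in polynomial time by iterating the parent procedure, and the traversal visits addresses in lexicographic order.
So it suffices to go through all $H'' \subseteq S$, to test whether $(H'', T \cup \idl H'')$ is a state labelled $T$, and if so to compare its address with the current one.
This takes time $2^k \cdot \poly$ and polynomial space.

When the $i$-th cover is printed, every state visited so far carries one of the $i$ printed labels.
There are at most $2^k i$ such states, so the elapsed time is at most $i \cdot 4^k \cdot \poly$.
Lemma~\ref{lem:amortize} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:jsd} and~\ref{thm:fpt}]
Compute $\Gamma$ and output $\Sigma^b$.
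Then, for each $c$ in turn, apply Theorem~\ref{thm:general} and output $A \imp c$ for the set $A$ of maximal elements of each minimal cover.
No implication is repeated.
For Theorem~\ref{thm:jsd} we take $S = \emptyset$.
For Theorem~\ref{thm:fpt}, every arc of the implication graph of $\Gamma$ is in the $D$-relation, so the given set is separating by Lemma~\ref{lem:separating}.

It remains to treat minimal keys.
Lemma~\ref{lem:normal}, the second statement of Lemma~\ref{lem:separating} and Theorem~\ref{thm:general} use only that $\leq$ is a partial order for which closed sets are ideals.
They therefore hold, for any closure system, when $\leq$ is equality and $D$-generators are read as minimal covers.
Given implications $\Sigma$ over a set $U$, add a new element $c$ and the implication $U \imp c$.
The minimal covers of $c$ are then the minimal keys of $\Sigma$.
With this order, each implication of $\Gamma$ is obtained by shrinking a premise, and $c$ occurs in no premise.
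Hence every cycle in the graph of $\Gamma$ is a cycle in the graph of $\Sigma$, and the given set is separating.
\end{proof}

\begin{rem}
The set of $k$ elements need not be part of the input.
If it exists, a set of size at most $k$ meeting all cycles of the graph of $\Gamma$ can be found beforehand in time $4^k k! \cdot \poly$ \cite{CLLOR08}.
Also, in a convex geometry each closed set has a unique minimal spanning set, so $\emptyset$ is separating when $\leq$ is equality.
The canonical direct base of a convex geometry, which is formed by all its minimal generators, can thus be listed with polynomial delay and polynomial space as well.
\end{rem}

\section{Finding the $E$-base from an implicational base}\label{sec:E-IB}

An element may have exponentially many $E$-generators.
We first observe that they have few distinct closures, and that these closures are all we need to know.

\begin{lem}\label{lem:critical}
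The critical sets for $c$ are the minimal members of $\{\cl(B) : B \imp c \in \Gamma\}$.
\end{lem}

\begin{proof}
For each $B \imp c \in \Gamma$, the ideal $\idl B$ is a cover of $c$.
Conversely, let $I$ be a cover of $c$.
By Lemma~\ref{lem:normal}, we can apply implications of $\Gamma$ to $I$, one after the other, until $c$ is added.
The last one has the form $B \imp c$ with $B \subseteq \cl(I)$.
Hence $\cl(B) \subseteq \cl(I)$.
\end{proof}

\begin{lem}\label{lem:fire}
Let $Q$ be an ideal and $c \notin Q$.
Then $Q$ contains an $E$-generator of $c$ if and only if $\cl(Q \cap C) = C$ for some set $C$ critical for $c$.
\end{lem}

\begin{proof}
If $A \subseteq Q$ is an $E$-generator of $c$, take $C = \cl(A)$.
Conversely, suppose $\cl(Q \cap C) = C$.
Then $Q \cap C$ is a cover of $c$, so it contains a $D$-generator $A$ of $c$.
We have $\cl(A) \subseteq C$, with equality since $C$ is critical.
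\end{proof}

A set is closed for $\Sigma_E$ exactly when it is an ideal and contains no $E$-generator of an element outside of it.
Lemma~\ref{lem:fire} then leads to the characterization.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Every closed set is closed for $\Sigma_E$.
Suppose that $\Sigma_E$ is not valid.
Among the sets that are closed for $\Sigma_E$ but not closed, choose $Q$ with $C = \cl(Q)$ minimal.
It is an ideal.
For a predecessor $P$ of $C$, the set $Q \cap P$ is closed for $\Sigma_E$ and has a smaller closure, so it is closed.
Thus $Q$ is quasi-closed.
By Lemma~\ref{lem:fire}, $Q$ contains every element for which $C$ is critical.
So the condition fails.

Conversely, let $Q$ be a quasi-closed ideal that is not closed and contains every element for which $C = \cl(Q)$ is critical.
Let $C'$ be critical for some $c$, with $\cl(Q \cap C') = C'$.
Then $C' \subseteq C$.
If $C' = C$, then $c \in Q$ by assumption.
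Otherwise $C'$ lies in a predecessor $P$ of $C$, and $c \in \cl(Q \cap C') \subseteq \cl(Q \cap P) = Q \cap P$.
By Lemma~\ref{lem:fire}, $Q$ is closed for $\Sigma_E$, which is therefore not valid.
\end{proof}

\begin{exam}\label{ex:invalid}
Let $X = \{x,q,g,p\}$ with the IB $\{gq \imp p,\ pq \imp g,\ xq \imp g\}$.
The only critical set is $gpq$, and it is critical for both $g$ and $p$.
The set $xq$ is quasi-closed but not closed, and its closure $X$ is critical for no element.
Accordingly, the $E$-base $\{gq \imp p,\ pq \imp g\}$ is not valid.
\end{exam}

We can now prove the parts of Theorems~\ref{thm:valid} and~\ref{thm:compute} in which the input is an IB.

\begin{lem}\label{lem:test}
Given an IB $\Sigma$, closures under $\Sigma_E$ can be computed in polynomial time.
In particular, the validity of $\Sigma_E$ can be decided in polynomial time.
\end{lem}

\begin{proof}
Lemma~\ref{lem:critical} provides the at most $|\Gamma|$ pairs $(c,C)$ such that $C$ is critical for $c$.
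Given $Y$, start with $Q = \idl Y$.
As long as some pair has $c \notin Q$ and $\cl(Q \cap C) = C$, add $\idl c$ to $Q$.
By Lemma~\ref{lem:fire}, each addition is forced by $\Sigma_E$, and the final set is closed for $\Sigma_E$.
There are at most $n$ additions.
Finally, $\Sigma_E$ is valid if and only if, for each $A \imp d \in \Sigma$, the closure of $A$ under $\Sigma_E$ contains $d$.
\end{proof}

\begin{lem}\label{lem:list}
Given an IB $\Sigma$, the $E$-base can be listed with polynomial delay.
If the closure system is join-semidistributive, then $\Sigma_E = \Sigma^b \cup \{B \imp c \in \Gamma : \cl(B) \text{ is critical for } c\}$.
\end{lem}

\begin{proof}
Let $C$ be critical for $c$.
The $E$-generators of $c$ spanning $C$ are exactly the $D$-generators of $c$ contained in $C$.
The closed subsets of $C$ form a standard closure system on $C$, with the same order, and the implications of $\Sigma$ with premise in $C$ form an IB for it.
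The $D$-generators of one element can be listed from an IB with polynomial delay \cite[Section 5]{ANV24}.
We run this algorithm on $C$ for each pair $(c,C)$ given by Lemma~\ref{lem:critical}.
Distinct pairs yield distinct implications.

A minimal cover of $c$ spanning $C$ is a minimal ideal spanning $C$, since a smaller one would also be a cover.
In the join-semidistributive case it is therefore unique, and by Lemma~\ref{lem:critical} it is $\idl B$ for some $B \imp c \in \Gamma$.
\end{proof}

\begin{lem}\label{lem:rel-IB}
Given an IB and two elements $c$ and $a$, deciding whether $c \mathrel{E} a$ is $\NP$-complete.
\end{lem}

\begin{proof}
An $E$-generator containing $a$ is a certificate, which is checked using Lemma~\ref{lem:critical}.
For hardness, recall that it is $\NP$-complete to decide whether $a$ lies in a minimal key of given implications over a set $U$ \cite{LO78}.
Add two new elements $q$ and $q'$ to every premise.
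Then add a new element $c$ and the implication $U \cup \{q,q'\} \imp c$.
Singletons and the empty set are closed, so the system is standard and every set is an ideal.
The minimal covers of $c$ are the sets $K \cup \{q,q'\}$ where $K$ is a minimal key.
All of them span the whole ground set, so all of them are $E$-generators.
\end{proof}

\section{Finding the $E$-base from meet-irreducible elements}\label{sec:E-Mi}

We begin with the upper bounds.

\begin{lem}\label{lem:membership}
Given the meet-irreducible elements, the validity of the $E$-base is in $\coNP$, and deciding whether $c \mathrel{E} a$ is in $\NP$.
\end{lem}

\begin{proof}
The predecessors of a closed set $C$ are the maximal sets among the intersections $C \cap M$, where $M$ is meet-irreducible and $C \not\subseteq M$.
They can thus be computed in polynomial time.
A closed set $F$ contains a cover of $c$ if and only if $F \setminus \ftr c$ is one.
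Furthermore, $C$ is critical for $c$ if and only if $C$ contains a cover of $c$ and none of its predecessors does.
Hence we can verify in polynomial time that a set is an $E$-generator, or that it violates the condition of Theorem~\ref{thm:char}.
\end{proof}

Both lower bounds come from satisfiability.
We define the closure systems by exponentially many implications, so we must explain how to obtain their meet-irreducible elements.
A \emph{hitting condition} on a set $Y$ requires $Y$ to meet every member of an explicitly given family of sets.
Suppose that, for each $x$, the statement $x \in \cl(Y)$ is a hitting condition of polynomial size.
The maximal sets $Y$ with $x \notin \cl(Y)$ are then the complements of the minimal members of the corresponding family.
So the meet-irreducible elements can be computed in polynomial time.
By distributivity, hitting conditions of polynomial size are preserved by any fixed number of conjunctions and disjunctions.

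Let $\varphi$ be a CNF over a non-empty set $V$ of variables, and let $L = \{v, \bar v : v \in V\}$.
We view clauses and assignments as sets of literals.
Let $q$ be a new element.
We call a set \emph{good} if it contains $q$, meets every clause of $\varphi$, and meets $\{v, \bar v\}$ for every $v \in V$.
Being good is a hitting condition.
The good subsets of $L \cup \{q\}$ containing no pair $\{v, \bar v\}$ are exactly the sets $\alpha \cup \{q\}$ where $\alpha$ is a model of $\varphi$.
In both reductions, no element of $L \cup \{q\}$ is the conclusion of an implication.

The first reduction extends Example~\ref{ex:invalid}.

\begin{lem}\label{lem:hard-valid}
Given the meet-irreducible elements, deciding the validity of the $E$-base is $\coNP$-hard.
\end{lem}

\begin{proof}
Let $W = \{h_v : v \in V\}$ and $X = L \cup W \cup \{q,g,p\}$.
Take the following implications, where $v$ ranges over $V$ and $A$ over the good subsets of $L \cup \{q\}$:
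\[
gq \imp p, \qquad pq \imp g, \qquad h_v \imp g, \qquad A \imp g, \qquad A \cup \{v, \bar v\} \imp h_v .
\]
Forward chaining shows that, for $Y \subseteq X$:
\begin{itemize}
\item $h_v \in \cl(Y)$ if and only if $h_v \in Y$, or $Y$ is good and contains $v$ and $\bar v$;
\item $g \in \cl(Y)$ if and only if $Y$ meets $W \cup \{g\}$, or $Y$ contains $p$ and $q$, or $Y$ is good;
\item $p \in \cl(Y)$ if and only if $p \in Y$, or $q \in Y$ and $g \in \cl(Y)$.
\end{itemize}
These are hitting conditions of polynomial size, so we can compute the meet-irreducible elements.
We have $\cl(h_v) = \{h_v, g\}$, while the other singletons and the empty set are closed.
Hence the system is standard and $\Sigma^b = \{h_v \imp g : v \in V\}$.

The closure of every cover of $g$ or of $p$ contains the closed set $gpq$.
So $pq$ is the only $E$-generator of $g$, and $gq$ is the only $E$-generator of $p$.
The minimal covers of $h_v$ are the minimal good subsets of $L \cup \{q\}$ that contain $v$ and $\bar v$.
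Their closures are pairwise incomparable, because taking closures adds no literal.
So they are all $E$-generators.

Consequently, every defining implication follows from $\Sigma_E$, except possibly those of the form $A \imp g$.
If $\varphi$ is unsatisfiable, each good set $A$ contains a pair $\{v, \bar v\}$, and $A \imp g$ follows from $\Sigma_E$ through $h_v$.
Then $\Sigma_E$ is valid.
If $\alpha$ is a model of $\varphi$, then $\alpha \cup \{q\}$ contains no premise of $\Sigma_E$, although it is not closed.
Then $\Sigma_E$ is not valid.
\end{proof}

In the second reduction, the models of $\varphi$ appear in the $E$-base itself.

\begin{lem}\label{lem:hard-list}
Given the meet-irreducible elements, deciding whether $c \mathrel{E} a$ is $\NP$-hard.
Moreover, the $E$-base cannot be listed in output-polynomial time unless $\mathbf{P} = \NP$.
\end{lem}

\begin{proof}
Let $R = \{r_v : v \in V\}$ and $X = L \cup R \cup \{q,c\}$.
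With $v$ and $A$ ranging as before, take the implications
\[
A \imp c, \qquad \{r_v, q\} \imp c, \qquad \{c, v, \bar v\} \imp r_v .
\]
For $Y \subseteq X$ we have:
\begin{itemize}
\item $c \in \cl(Y)$ if and only if $c \in Y$, or $Y$ is good, or $Y$ contains $q$ and meets $R$;
\item $r_v \in \cl(Y)$ if and only if $r_v \in Y$, or $v, \bar v \in Y$ and $c \in \cl(Y)$.
\end{itemize}
Again we can compute the meet-irreducible elements in polynomial time.
Singletons and the empty set are closed, so the system is standard and $\Sigma^b = \emptyset$.

The closure of every cover of $r_v$ contains the closed set $\{c, v, \bar v, r_v\}$.
The only cover of $r_v$ inside this set is $\{c, v, \bar v\}$, which is thus the only $E$-generator of $r_v$.

The minimal covers of $c$ are the sets $\{r_v, q\}$ and the minimal good sets.
The closure $\{r_v, q, c\}$ of $\{r_v,q\}$ contains no other cover of $c$, so it is critical.
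If a good set contains $v$ and $\bar v$, its closure properly contains $\{r_v,q,c\}$ and is not critical.
The remaining minimal good sets are the sets $\alpha \cup \{q\}$ for the models $\alpha$ of $\varphi$.
Their closure $\alpha \cup \{q,c\}$ contains no other cover of $c$, so it is critical.
Altogether,
\[
\Sigma_E = \{\{c,v,\bar v\} \imp r_v,\ \{r_v,q\} \imp c : v \in V\} \;\cup\; \{\alpha \cup \{q\} \imp c : \alpha \text{ is a model of } \varphi\}.
\]

If $v$ is a variable occurring in no clause, which we can always arrange, then $c \mathrel{E} v$ holds if and only if $\varphi$ is satisfiable.
Finally, when $\varphi$ is unsatisfiable, $\Sigma_E$ has only $2|V|$ implications, and an output-polynomial algorithm stops within a known polynomial time.
Running it for that long, and checking whether it has stopped with exactly these implications, decides satisfiability.
\end{proof}

Theorem~\ref{thm:valid} follows from Lemmas~\ref{lem:test}, \ref{lem:membership} and~\ref{lem:hard-valid}.
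Theorem~\ref{thm:compute} follows from Lemmas~\ref{lem:list}, \ref{lem:rel-IB}, \ref{lem:membership} and~\ref{lem:hard-list}.

\section{Conclusion}\label{sec:conclusion}

We have characterized the closure systems with a valid $E$-base, and determined the complexity of recognizing them, of listing the $E$-base and of finding the $E$-relation.
For recognition and listing, an IB is a strictly more useful input than the meet-irreducible elements, unless $\mathbf{P} = \NP$.
This answers Questions~\ref{q:valid} and~\ref{q:compute}.

Question~\ref{q:space} is now answered for join-semidistributive closure systems, and for those whose $D$-cycles are all met by a given set of logarithmically many elements.
It remains open in general, as does its counterpart for minimal keys.
In our algorithm the only exponential cost comes from the states $(H,I)$ that share a label.
We do not know how to discard the redundant ones while keeping every parent step reversible.

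\begin{ques}
Can the $D$-base be listed in polynomial space with delay $2^{o(k)} \cdot \poly$, given $k$ elements meeting every $D$-cycle?
\end{ques}

\end{document}
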